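\documentclass[preprint,amsmath,amssymb,prd,tightenlines]{revtex4-1}
\begin{document}
\title{Optimal shape of the brick wall and sharp bounds on the black hole thermodynamic quantities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
The discrete spectrum of a scalar field in front of a flat brick wall is known to yield an entropy far below 't Hooft's semiclassical value. We prove that no Dirichlet wall does better, whatever its shape. In Rindler space, in any dimension $D\ge3$ and at any temperature, the logarithm of the partition function, the energy, the entropy and the heat capacity of an arbitrary cavity are bounded by its optical volume times the corresponding density for the flat wall. The constants are optimal, and every periodic corrugation lowers these densities. In four dimensions and at the Hawking temperature, we show without numerical input that the semiclassical $\ln Z$ and entropy are too large by factors exceeding 52 and 27 for every wall. In static spherically symmetric spaces we obtain an exact bound at finite distance from the horizon. In the last part we show that the Rindler constants are the optimal asymptotic ones for general stationary non-extremal horizons, including rotating ones.
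\end{abstract}
\maketitle

\section{Introduction}
The thermodynamic quantities of a field outside a Killing horizon are finite only if the field is kept away from the horizon. In the brick wall model \cite{tH,SU} this is achieved by a Dirichlet condition at a proper distance $\ell$. In four dimensions and at the Hawking temperature, a wall of area $\mathcal A$ gives to leading order
\begin{equation}
\ln Z=\zeta\,\frac{\mathcal A}{4\ell^2}\,,\qquad S=s\,\frac{\mathcal A}{4\ell^2}\,.
\label{area}
\end{equation}
The semiclassical values $\zeta_{sc}=1/360\pi$ and $s_{sc}=1/90\pi$ are those of black body radiation at the local Tolman temperature (cf.\ \cite{MI} and the review \cite{So}). Higher WKB orders \cite{SSS,KK} and boundary terms of the high temperature expansion \cite{Ba,ADE} contribute at the same order in $\ell$. Lenz, Ohta and Yazaki \cite{LOY} avoided these expansions by determining the discrete spectrum numerically. They found
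\begin{equation}
\zeta=1.30\cdot10^{-5}\,,\qquad s=9.68\cdot10^{-5}\,,
\label{num}
\end{equation}
and used a near horizon approximation to carry the result over to static spherically symmetric spaces. More recently, a numerical evaluation for the BTZ black hole has shown that the Bekenstein--Hawking entropy is matched only by a wall much closer to the horizon than the Planck length \cite{GKP}.

These calculations rely on separation of variables and therefore on a wall at constant distance from the horizon. Since it is the wall which suppresses the entropy, one may ask whether a wall of another shape would restore the semiclassical value. We will show that it cannot. The coefficients (\ref{num}), obtained for one particular wall, are the optimal constants in inequalities valid for all walls. For instance, a wall in Rindler space with an arbitrary profile $\ell({\bf y})$, however rough, satisfies
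\begin{equation}
S\le s\int\frac{d^2y}{4\,\ell({\bf y})^2}\,,
\label{intro}
\end{equation}
with the same $s$ as the flat wall. We will prove a stronger form of this bound, in which only the optical volume enters, for all temperatures and dimensions. We will then derive its counterparts for spherically symmetric and for general stationary horizons.

Our result amounts to a sharp bound on Dirichlet heat traces in hyperbolic space. The classical bounds proportional to the volume, Kac's inequality \cite{Kac} and those of Berezin--Li--Yau and P\'olya type \cite{St,DZ}, have constants modelled on the density of states without a wall. Here this corresponds to the semiclassical value. Rearrangement inequalities \cite{Lu,BS} compare a domain with a ball of the same volume. We will instead represent the heat trace by closed paths, as is done for the Casimir effect \cite{GLM}, and label each path by its point nearest to the horizon. This labelling is familiar from the planar Brownian loop measure \cite{LW} and from Vervaat's construction of the excursion \cite{Ve}. The way it acts in hyperbolic space is related to mass transport on non-unimodular groups \cite{BLPS}. To our knowledge, the resulting sharp bounds have not been given before.

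\section{Scalar fields in Rindler space with a wall of arbitrary shape}
{\bf Cavities and their optical volume}
\vskip .1cm
We work in $D=p+2\ge3$ dimensions and set the surface gravity equal to 1, so that the Hawking temperature corresponds to $\beta=2\pi$. The metric is
\begin{equation*}
ds^2=e^{2\xi}(d\tau^2-d\xi^2)-d{\bf y}^2\,,\qquad {\bf y}\in\mathbb R^p\,,
\end{equation*}
and $\rho=e^\xi$ is the distance to the horizon. A \emph{cavity} is any non-empty open set $\Omega$ of points $x=(\xi,{\bf y})$. It need not be smooth, bounded or connected. For a real field of mass $m\ge0$ which vanishes on the wall $\partial\Omega$, the squared frequencies $\omega_j^2$ are the eigenvalues of
\begin{equation}
H_\Omega=-\partial_\xi^2+e^{2\xi}\big(-\nabla_{\bf y}^2+m^2\big)
\label{H}
\end{equation}
in $L^2(\Omega,d\xi\,d^py)$, defined as the Friedrichs extension from $C_c^\infty(\Omega)$. The optical volume of the cavity and the profile of its wall are
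\begin{equation*}
V(\Omega)=\int_\Omega dV\,,\quad dV=e^{-p\xi}d\xi\,d^py\,,\qquad
\ell({\bf y})=\inf\{e^\xi:(\xi,{\bf y})\in\Omega\}\,,
\end{equation*}
with $\inf\emptyset=\infty$. They satisfy
\begin{equation}
V(\Omega)\le\int\frac{d^py}{p\,\ell({\bf y})^p}\,.
\label{Vprof}
\end{equation}

\vskip .1cm
{\bf Thermodynamic quantities and heat traces}
\vskip .1cm
Let $\mathcal F$ denote any one of $\ln Z$, $\beta E$, $S$ and the heat capacity $C_V$. Then $\mathcal F(\Omega)=\sum_jf(\beta\omega_j)$, where $f$ is the corresponding one of the decreasing functions
\begin{equation*}
f_Z=-\ln(1-e^{-z})\,,\quad f_E=\frac{z}{e^z-1}\,,\quad f_S=f_Z+f_E\,,\quad f_C=\frac{(z/2)^2}{\sinh^2(z/2)}\,.
\end{equation*}
The product formula for $\sinh$ gives (cf.\ \cite{BPY})
\begin{equation*}
f_C(z)=\prod_{k\ge1}\Big(1+\frac{z^2}{4\pi^2k^2}\Big)^{-2}=\big\langle e^{-z^2T}\big\rangle\,,\qquad T=\sum_{k\ge1}\frac{T_k}{4\pi^2k^2}\,,
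\end{equation*}
where the $T_k>0$ are independent with density $Te^{-T}$. Furthermore
\begin{equation*}
\big\{f_S(z),\,f_E(z),\,f_Z(z)\big\}=\int_1^\infty du\,\Big\{\frac1u,\ \frac1{u^2},\ \frac1u-\frac1{u^2}\Big\}\,f_C(uz)\,,
\end{equation*}
and all three weights are positive. Hence for each $\mathcal F$ and each $\beta$ there is a \emph{positive} measure $\mu$ on $(0,\infty)$, independent of the cavity, such that
\begin{equation}
f(\beta\omega)=\int d\mu(t)\,e^{-t\omega^2}\,,\qquad
\mathcal F(\Omega)=\int d\mu(t)\,{\rm Tr}\,e^{-tH_\Omega}\,.
\label{mix}
\end{equation}
Any bound on the heat trace thus carries over to all four quantities.

\vskip .1cm
{\bf The flat wall}
\vskip .1cm
For the cavity $\rho>\ell$ the modes are $e^{i{\bf k}{\bf y}}K_{i\omega}(\rho\sqrt{k^2+m^2})$. Let $\mathcal K_1(\omega)>\mathcal K_2(\omega)>\dots$ be the positive zeros of the Macdonald function $K_{i\omega}$, i.e., the momentum-frequency relations of \cite{LOY}. The frequencies $\omega_n(k)$ solve $\mathcal K_n(\omega)=\ell\sqrt{k^2+m^2}$, and per unit area
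\begin{equation}
\mathcal F_{\rm flat}(\ell,m)=\int\frac{d^pk}{(2\pi)^p}\sum_{n\ge1}f\big(\beta\omega_n(k)\big)\,.
\label{flat}
\end{equation}
The optical volume per unit area is $1/p\ell^p$. For $m=0$ an integration by parts gives $\mathcal F_{\rm flat}=\mathcal F_*/p\ell^p$, with the density
\begin{equation}
\mathcal F_*(\beta)=\frac{p\,B_p}{(2\pi)^p}\int_0^\infty d\omega\,\big(-\partial_\omega f(\beta\omega)\big)\sum_{n\ge1}\mathcal K_n(\omega)^p\,.
\label{Fstar}
\end{equation}
Here $B_p$ is the volume of the unit ball in $\mathbb R^p$. For $p=2$ and $\beta=2\pi$, comparison with Eq.\,(\ref{area}) shows that $(\ln Z)_*=\zeta/2$ and $S_*=s/2$.

\vskip .1cm
{\bf Closed paths and their point nearest to the horizon}
\vskip .1cm
For $m=0$ the operator (\ref{H}) generates a diffusion in which $\xi$ performs a Brownian motion and ${\bf y}$ performs an independent one run with the clock $\int e^{2\xi}du$. Brownian motions are normalized to have the Laplacian as generator. Let $b_u$, $0\le u\le t$, be a Brownian bridge from 0 to 0, and put
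\begin{equation*}
a_u=\int_0^ue^{2b_{u'}}du'\,,\qquad \boldsymbol\eta_u={\bf B}(a_u)\,,
\end{equation*}
where, given $b$, ${\bf B}$ is a $p$-dimensional Brownian bridge from 0 to 0 of duration $a_t$. The closed paths starting at $(\xi_0,{\bf y}_0)$ are
\begin{equation*}
\gamma_u=\big(\xi_0+b_u,\ {\bf y}_0+e^{\xi_0}\boldsymbol\eta_u\big)\,.
\end{equation*}
The Dirichlet condition removes the paths which leave $\Omega$. The Feynman--Kac formula \cite{Si} therefore reads
\begin{equation}
{\rm Tr}\,e^{-tH_\Omega}=\frac1{\sqrt{4\pi t}}\Big\langle\int d\xi_0\,d^py_0\,
\frac{\exp(-m^2e^{2\xi_0}a_t)}{(4\pi e^{2\xi_0}a_t)^{p/2}}\,{\bf 1}_{\gamma\subset\Omega}\Big\rangle\,.
\label{FK}
\end{equation}
All integrands are non-negative, so integrations may be interchanged freely.

Let $u_*$ be the first time at which $b$ attains its minimum $b_*$. For fixed $(b,\boldsymbol\eta)$ we replace the starting point by the point of the path nearest to the horizon,
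\begin{equation*}
\xi=\xi_0+b_*\,,\qquad {\bf y}={\bf y}_0+e^{\xi_0}\boldsymbol\eta_{u_*}\,.
\end{equation*}
The Jacobian is 1. In terms of the new variables,
\begin{equation}
\gamma_u=\big(\xi+b_u-b_*,\ {\bf y}+e^{\xi-b_*}(\boldsymbol\eta_u-\boldsymbol\eta_{u_*})\big)\,,\qquad
e^{2\xi_0}a_t=e^{2\xi}\bar a\,,
\label{root}
\end{equation}
where
\begin{equation}
\bar a=\int_0^te^{2(b_u-b_*)}du>t\,.
\label{abar}
\end{equation}
A path contained in $\Omega$ has its nearest point in $\Omega$. We arrive at the exact expression
\begin{equation}
{\rm Tr}\,e^{-tH_\Omega}=\frac1{\sqrt{4\pi t}}\int_\Omega dV\,\Big\langle\frac{\exp(-m^2e^{2\xi}\bar a)}{(4\pi\bar a)^{p/2}}\,{\bf 1}_{\gamma\subset\Omega}\Big\rangle\,.
\label{exact}
\end{equation}

\section{Bounds on the thermodynamic quantities}
{\bf The flat wall as an upper bound}
\vskip .1cm
Dropping the indicator function in Eq.\,(\ref{exact}) gives
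\begin{equation}
{\rm Tr}\,e^{-tH_\Omega}\le\int_\Omega dV\,\theta_t(me^\xi)\le\theta_t(0)\,V(\Omega)\,,\qquad
\theta_t(z)=\frac1{\sqrt{4\pi t}}\Big\langle\frac{e^{-z^2\bar a}}{(4\pi\bar a)^{p/2}}\Big\rangle\,.
\label{heat}
\end{equation}
In particular, the spectrum is discrete whenever $V(\Omega)<\infty$.

For the flat wall nothing has been dropped, since a path lies in $\rho>\ell$ if and only if its nearest point does. To make this identification explicit, we apply the one-dimensional Feynman--Kac formula at fixed $k$ and carry out the Gaussian $k$-integral,
\begin{align}
\int\frac{d^pk}{(2\pi)^p}\sum_ne^{-t\omega_n(k)^2}
&=\frac1{\sqrt{4\pi t}}\Big\langle\int_{\ln\ell-b_*}^\infty d\xi_0\int\frac{d^pk}{(2\pi)^p}\,e^{-(k^2+m^2)e^{2\xi_0}a_t}\Big\rangle\nonumber\\
&=\int_{\ln\ell}^\infty d\xi\,e^{-p\xi}\,\theta_t(me^\xi)\,.
\label{ident}
\end{align}
By Eqs.\,(\ref{mix}) and (\ref{flat}) it follows that
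\begin{equation}
\mathcal F_*=\int d\mu(t)\,\theta_t(0)\,.
\label{Ftheta}
\end{equation}
We now integrate (\ref{heat}) with $\mu$. The last expression in (\ref{heat}) yields $\mathcal F_*V$. In the middle one we enlarge $\Omega$ to $\rho>\ell({\bf y})$ and use Eq.\,(\ref{ident}) at each ${\bf y}$. This proves our central result.

\emph{For every cavity, every $m\ge0$, every $\beta>0$ and each of $\mathcal F=\ln Z,\ \beta E,\ S,\ C_V$,}
\begin{equation}
\mathcal F(\Omega)\le\mathcal F_*\,V(\Omega)\,,\qquad\quad
\mathcal F(\Omega)\le\int d^py\ \mathcal F_{\rm flat}\big(\ell({\bf y}),m\big)\,.
\label{main}
\end{equation}
The first inequality together with (\ref{Vprof}) implies Eq.\,(\ref{intro}). The second says that treating the wall as locally flat never underestimates $\mathcal F$, however steep the wall is.

From Eq.\,(\ref{abar}) we also obtain
\begin{equation}
\theta_t(0)<(4\pi t)^{-(p+1)/2}\,,\qquad
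\mathcal F_*<\int\frac{d^{p+1}k}{(2\pi)^{p+1}}\,f(\beta|k|)\equiv\mathcal F_{sc}\,.
\label{sc}
\end{equation}
The right hand side is the black body density, and $\mathcal F_{sc}V(\Omega)$ is the semiclassical result for the cavity. Thus $\mathcal F_*$ is finite, and by dominated convergence it is continuous in $\beta$.

\vskip .1cm
{\bf Optimality of the constant}
\vskip .1cm
Consider the boxes $\Omega_\ell=\{\ell<\rho<\delta,\ {\bf y}\in\mathcal Q\}$ with a fixed cube $\mathcal Q$ and fixed $\delta$, and let $\ell\to0$. With respect to the normalized measure $dV/V(\Omega_\ell)$, the point ${\bf y}$ is uniform in $\mathcal Q$ and the distribution of $\rho/\ell$ converges to one with density $p\,(\rho/\ell)^{-p-1}$ on $(1,\infty)$. For fixed $(b,\boldsymbol\eta)$, the height and the transverse extent of the path (\ref{root}) are proportional to $\rho$, and the path stays in $\rho>\ell$. The indicator function and the exponential in Eq.\,(\ref{exact}) therefore tend to 1. Dominated convergence, justified by (\ref{sc}), gives
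\begin{equation}
\lim_{\ell\to0}\frac{\mathcal F(\Omega_\ell)}{V(\Omega_\ell)}=\mathcal F_*\,.
\label{box}
\end{equation}
\emph{For every $m$, the constant $\mathcal F_*$ in (\ref{main}) cannot be lowered.}

\vskip .1cm
{\bf The loss caused by corrugation}
\vskip .1cm
Since a mass only decreases $\mathcal F$, let $m=0$. By Eq.\,(\ref{exact}), the difference $\mathcal F_*V-\mathcal F$ is the total weight of the paths which leave $\Omega$ although their nearest point $x$ lies in $\Omega$. Among these are all paths whose starting point
\begin{equation*}
x'=\gamma_0=\big(\xi-b_*,\ {\bf y}-e^{\xi-b_*}\boldsymbol\eta_{u_*}\big)
\end{equation*}
lies outside $\Omega$. The variable $b_*$ has a positive density on $(-\infty,0)$. Given $b$, the vector $\boldsymbol\eta_{u_*}$ is a non-degenerate Gaussian, because $0<u_*<t$ with probability one. Hence the weight of the paths has a density $J(x,x')$ in $x'$ which is positive for $\xi'>\xi$, independent of $\Omega$ and invariant under transverse translations. We conclude that
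\begin{equation}
\mathcal F_*V(\Omega)-\mathcal F(\Omega)\ge\int_{x\in\Omega}dV\int_{x'\notin\Omega}d\xi'\,d^py'\,J(x,x')\,.
\label{deficit}
\end{equation}
The right hand side vanishes only if almost every point above the essential infimum of $\xi$ on $\Omega$ belongs to $\Omega$, i.e., only if $\Omega$ is a half space $\rho>\ell$ up to a null set. The first inequality in (\ref{main}) is therefore strict for every cavity of finite optical volume.

Suppose next that $\Omega$ is periodic in ${\bf y}$, with finite optical volume per cell, and cut out $M^p$ cells. The complement of the truncated cavity contains that of $\Omega$. By (\ref{deficit}) the loss is at least $M^p$ times a fixed number, which is positive unless $\Omega$ is a half space. \emph{Among periodic walls, up to null sets, only the flat one attains the density $\mathcal F_*$ in the thermodynamic limit.}

\vskip .1cm
{\bf Comparison with the semiclassical result}
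\vskip .1cm
The origin of the gap in (\ref{sc}) can be seen at small $t$. Using $\langle-b_*\rangle=\sqrt{\pi t}/2$ we find
\begin{equation*}
\theta_t(0)=(4\pi t)^{-(p+1)/2}\Big(1-\frac p4\sqrt{4\pi t}+O(t)\Big)\,.
\end{equation*}
This agrees with Weyl's boundary term for a wall whose optical area is $p$ times the optical volume, as is the case for the flat wall. In flat space, boundary terms can be made negligible by enlarging the cavity. The optical geometry of Rindler space is hyperbolic, and there the area of the wall never falls below $pV$.

The size of the gap for $D=4$ and $\beta=2\pi$ is shown in Table \ref{tab}. The second line is derived in the Appendix by elementary estimates. Together with (\ref{main}) it gives, \emph{for every cavity of finite optical volume,}
\begin{equation}
\ln Z<\frac1{52}\,(\ln Z)_{sc}\,V(\Omega)\,,\qquad S<\frac1{27}\,S_{sc}\,V(\Omega)\,.
\label{factors}
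\end{equation}
With the numerical values of \cite{LOY}, the optimal factors are 68 and 36.5.

\begin{table}[h]
\begin{center}
\begin{tabular}{|l|c|c|c|c|}\hline
 & $\zeta=2(\ln Z)_*$ & $s=2S_*$ & $\zeta_{sc}/\zeta$ & $s_{sc}/s$\\ \hline\hline
Semiclassical \cite{tH,SU} & $8.84\cdot10^{-4}$ & $3.54\cdot10^{-3}$ & 1 & 1\\ \hline
Proved in the Appendix & $<1.7\cdot10^{-5}$ & $<1.3\cdot10^{-4}$ & $>52$ & $>27$\\ \hline
Numerical \cite{LOY} & $1.30\cdot10^{-5}$ & $9.68\cdot10^{-5}$ & 68 & 36.5\\ \hline
\end{tabular}
\end{center}
\caption{The constants in Eq.\,(\ref{area}) for $D=4$ at the Hawking temperature. By (\ref{main}) and (\ref{box}), $\zeta/2$ and $s/2$ are the suprema of $\ln Z/V$ and $S/V$ over all cavities.}
\label{tab}
\end{table}

\section{Walls in de Sitter space and in static spherically symmetric spaces}
In this section no near horizon approximation is made. The bounds hold at any distance of the wall from the horizon.

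\vskip .1cm
{\bf de Sitter space}
\vskip .1cm
The optical metric $d\xi^2+e^{-2\xi}d{\bf y}^2$ of Rindler space is that of the hyperbolic space $\mathbb H^{p+1}$, and $dV$ is its volume element. Multiplication by $e^{p\xi/2}$ transforms the massless operator (\ref{H}) into $-\Delta_{\mathbb H}-p^2/4$. For every domain of finite volume in $\mathbb H^{p+1}$ with Dirichlet Laplacian $\Delta_\Omega$, Eq.\,(\ref{heat}) thus reads
\begin{equation}
{\rm Tr}\,e^{t\Delta_\Omega}\le e^{-p^2t/4}\,\theta_t(0)\,{\rm Vol}(\Omega)\,,
\label{hyp}
\end{equation}
and the constant is optimal for every $t$ by the argument leading to (\ref{box}).

The static patch of de Sitter space, with $g_{\tau\tau}=1-r^2$, has the same optical metric, as the substitution $r=\tanh r_*$ shows. The squared frequencies of a minimally coupled field are the eigenvalues of
\begin{equation*}
-\Delta_{\mathbb H}-\frac{p^2}4+\Big(m^2-\frac{p(p+2)}4\Big)(1-r^2)\,.
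\end{equation*}
The last term is non-negative if $m^2$ is at least the conformal value $p(p+2)/4$, which is 2 in four dimensions. \emph{For such masses, $\mathcal F(\Omega)\le\mathcal F_*V(\Omega)$ holds for every cavity in the static patch.}

\vskip .1cm
{\bf General spherically symmetric spaces}
\vskip .1cm
Now consider any mass $m\ge0$ and any smooth metric
\begin{equation*}
ds^2=N(\rho)^2d\tau^2-d\rho^2-r(\rho)^2d\Omega_p^2\,,\qquad 0<\rho<\rho_{\max}\,,
\end{equation*}
with a horizon at $\rho=0$ and $N>0$ elsewhere. At $\rho_{\max}$ there is either a regular centre or a fixed outer Dirichlet wall. Let $\mathcal F_{\rm round}(\ell)$ denote the exact value of $\mathcal F$ for the cavity $\rho>\ell$, with $\mathcal F_{\rm round}(\infty)=0$. For an arbitrary cavity, $\ell({\bf y})$ is defined as before, with ${\bf y}$ on the unit sphere.

The squared frequencies are the eigenvalues of the optical Laplacian plus a radial potential. By the Feynman--Kac formula, ${\rm Tr}\,e^{-tH_\Omega}$ is the weight of the closed paths contained in $\Omega$, taken with respect to a positive, rotation invariant measure which does not depend on $\Omega$. We assign to each path the first point at which $\rho$ is minimal. This assignment commutes with rotations. The image measure $\nu_t$ is therefore rotation invariant and has the form
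\begin{equation*}
\nu_t=n_t(d\rho)\,d\sigma({\bf y})\,,
\end{equation*}
where $d\sigma$ is the normalized measure on the sphere. For a round wall the heat trace equals $n_t(\rho>\ell)$. For an arbitrary wall,
\begin{equation*}
{\rm Tr}\,e^{-tH_\Omega}\le\nu_t(\Omega)\le\int d\sigma({\bf y})\ n_t\big(\rho>\ell({\bf y})\big)\,.
\end{equation*}
Integration with $\mu$ shows that, \emph{for every cavity,}
\begin{equation}
\mathcal F(\Omega)\le\int d\sigma({\bf y})\ \mathcal F_{\rm round}\big(\ell({\bf y})\big)\,,
\label{sph}
\end{equation}
\emph{with equality for round walls.} This covers the Schwarzschild, Reissner--Nordstr\"om, Schwarzschild/AdS and BTZ metrics, and de Sitter space for every mass.

\section{Walls close to general stationary horizons}
We finally give up both spherical symmetry and staticity. Let $X$ be a compact connected $(p+1)$-dimensional manifold with a smooth metric $h$ and volume element $dv$. Its boundary consists of a closed cross section $\Sigma$ of the horizon and a non-empty outer Dirichlet wall. Let $\rho$ be the distance from $\Sigma$, and
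\begin{equation*}
ds^2=N^2d\tau^2-h_{ij}(dx^i+w^id\tau)(dx^j+w^jd\tau)\,.
\end{equation*}
We assume that $N$ and $w$ are smooth and independent of $\tau$, that $|w|<N$ away from $\Sigma$, and that uniformly
\begin{equation*}
N/\rho\to1\,,\qquad |w|/\rho\to0\qquad(\rho\to0)\,.
\end{equation*}
This includes the non-extremal Kerr--Newman black holes in the corotating frame, with the outer wall inside the velocity of light surface. A cavity is now any open set in the interior of $X$ whose closure does not meet $\Sigma$, and $V(\Omega)=\int_\Omega N^{-p-1}dv$. We will establish the following.

\emph{For every $\varepsilon>0$ there is a constant $C$ such that all cavities satisfy}
\begin{equation}
\mathcal F(\Omega)\le(\mathcal F_*+\varepsilon)\,V(\Omega)+C\,.
\label{gen}
\end{equation}
\emph{For the cavity outside the wall $\rho=\ell g({\bf y})$, with $g$ any positive continuous function on $\Sigma$,}
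\begin{equation}
\mathcal F\sim\mathcal F_*V\sim\mathcal F_*\int_\Sigma\frac{d\mathcal A}{p\,(\ell g)^p}\qquad(\ell\to0)\,.
\label{att}
\end{equation}
The bound (\ref{gen}) is uniform in the shape of the wall, which may have structure on arbitrarily small scales. Below, $c$ denotes numbers depending only on $p$, and $C$ denotes constants independent of $\Omega$ and $\omega$.

\vskip .1cm
{\bf Elimination of the rotation}
\vskip .1cm
The modes $e^{-i\omega\tau}\phi$ are the null vectors of the form
\begin{equation*}
q_\omega[\phi]=\int dv\,\Big(N|\nabla\phi|^2+Nm^2|\phi|^2-\frac1N\,|\omega\phi-iw\cdot\nabla\phi|^2\Big)\,.
\end{equation*}
Since $|w|<N$, the form $q_0$ is positive. If $q_\omega[\phi]=0$ at some $\omega>0$, then
\begin{equation*}
\omega\,\partial_\omega q_\omega[\phi]=-q_0[\phi]-\omega^2\int dv\,|\phi|^2/N<0\,.
\end{equation*}
Each eigenvalue of $q_\omega$ therefore changes sign exactly once on $\omega>0$. The number $n_\Omega(\omega)$ of frequencies in $(0,\omega)$ is thus the maximal dimension of a subspace on which $q_\omega<0$.

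With $\lambda=|w|/N$ we apply
\begin{equation*}
\frac{|z_1|^2}{1+\lambda}-\frac{|z_2|^2}{\lambda}\le|z_1+z_2|^2\le\frac{|z_1|^2}{1-\lambda}+\frac{|z_2|^2}{\lambda}
\end{equation*}
to $z_1=\omega\phi$ and $z_2=-iw\cdot\nabla\phi$, for which $|z_2|\le\lambda N|\nabla\phi|$. It follows that $q_\omega$ lies between the forms of two \emph{static} problems, with lapse functions $N\mp|w|$. Both lapse functions are asymptotic to $\rho$, and the corresponding optical volumes differ from $V$ by at most $\varepsilon V+C$. It suffices to treat $w=0$ with a continuous $N$. For the upper bound we may also put $m=0$, so that
\begin{equation*}
q_\omega=Q-\omega^2M\,,\qquad Q[\phi]=\int dv\,N|\nabla\phi|^2\,,\qquad M[\phi]=\int dv\,|\phi|^2/N\,.
\end{equation*}

\vskip .1cm
{\bf A partition of the horizon adapted to the wall}
\vskip .1cm
Fix a small $\varepsilon$. We cover $\Sigma$ by $n_0$ balls of radius $r_0$, so small that on the concentric balls of radius $2r_0$ the metric is within a factor $1+\varepsilon$ of the Euclidean one in normal coordinates. Each of the $n_0$ annuli between the radii $r_0$ and $2r_0$ is divided into $L\ge n_0^2/\varepsilon$ shells of equal width. In a collar $\rho<\delta$ we use Gaussian coordinates $(\rho,{\bf y})$.

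Given $\Omega$, we select in each annulus a shell above which the collar contains at most $V(\Omega)/L$ of the optical volume of $\Omega$. Let $\psi_i({\bf y})$ decrease linearly from $\pi/2$ to 0 across the $i$-th selected shell and be constant on either side. Define
\begin{equation*}
\chi_i=\sin\psi_i\prod_{j<i}\cos\psi_j\,,\qquad \Omega_i=\Omega\cap\{\rho<\delta,\ \chi_i\ne0\}\,.
\end{equation*}
Then $\sum_i\chi_i^2=1-\prod_j\cos^2\psi_j=1$, and $\sum_i|\nabla\chi_i|^2\le C_1$ with $C_1$ independent of $\Omega$ and of small $\delta$. Outside the selected shells exactly one $\chi_i$ is non-zero. Hence
\begin{equation}
\sum_iV(\Omega_i)\le V(\Omega)+n_0\cdot\frac{n_0V(\Omega)}{L}\le(1+\varepsilon)\,V(\Omega)\,.
\label{overlap}
\end{equation}
For small $\delta$, each $\Omega_i$ can be regarded as a cavity in Rindler space, and $Q$, $M$ and $V$ agree with their Rindler counterparts up to factors $1\pm c\varepsilon$.

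\vskip .1cm
{\bf Counting the modes}
\vskip .1cm
Choose smooth radial functions with $\chi_{\rm in}^2+\chi_{\rm out}^2=1$, where $\chi_{\rm in}=1$ for $\rho\le\delta/2$ and $\chi_{\rm in}=0$ for $\rho\ge\delta$. Put $\phi_i=\chi_i\chi_{\rm in}\phi$ and $Y=\{\rho>\delta/2\}$. The localization identity \cite{CFKS}
\begin{equation*}
\sum_i|\nabla(\chi_i\phi)|^2=|\nabla\phi|^2+|\phi|^2\sum_i|\nabla\chi_i|^2\,,
\end{equation*}
valid for any partition with $\sum_i\chi_i^2=1$, is applied first to the radial and then to the transverse partition. The radial error is supported in $Y$. The transverse error is at most $C_1\int dv\,N|\chi_{\rm in}\phi|^2$. For a function with $\varphi(\delta)=0$, the Schwarz inequality gives
\begin{equation*}
\int_0^\delta\rho\,|\varphi|^2d\rho\le\frac{\delta^2}4\int_0^\delta\rho\,|\varphi'|^2d\rho\,.
\end{equation*}
The transverse error is thus at most $\varepsilon Q[\chi_{\rm in}\phi]$ once $\delta$ is small, and we now fix such a $\delta$. We obtain
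\begin{equation}
\sum_iQ[\phi_i]\le(1+\varepsilon)Q[\phi]+C\int_Y dv\,|\phi|^2\,,\qquad
M[\phi]\le\sum_iM[\phi_i]+C\int_Ydv\,|\phi|^2\,.
\label{IMS}
\end{equation}
Writing $Q=(1-\varepsilon)Q+\varepsilon Q$, we deduce
\begin{equation*}
q_\omega[\phi]\ge\sum_i\Big(\frac{1-\varepsilon}{1+\varepsilon}\,Q[\phi_i]-\omega^2M[\phi_i]\Big)
+\int_Ydv\,\Big(\varepsilon N|\nabla\phi|^2-C(1+\omega^2)|\phi|^2\Big)\,.
\end{equation*}
By Weyl's law for the Neumann problem on the fixed domain $Y$, the last form has at most $C(1+\omega)^{p+1}$ negative eigenvalues. Denoting the Rindler counting functions by $n^R$, we find
\begin{equation}
n_\Omega(\omega)\le\sum_in^R_{\Omega_i}\big((1+c\varepsilon)\,\omega\big)+C(1+\omega)^{p+1}\,.
\label{count}
\end{equation}

Since $f_Z$ and $f_S$ diverge at zero frequency, we also need a lower bound on the frequencies. Taking $t=V^{2/(p+1)}$ in (\ref{heat}) and using (\ref{sc}) shows that a Rindler cavity has $\omega_1^2\ge V^{-2/(p+1)}$. Therefore $M[\phi_i]\le C(1+V)Q[\phi_i]$, where $V=V(\Omega)$. Because $\phi$ vanishes on the outer wall, Poincar\'e's inequality gives $\int_Ydv\,|\phi|^2\le CQ[\phi]$. With (\ref{IMS}) we obtain $M\le C(1+V)Q$, so that
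\begin{equation}
n_\Omega(\omega)=0\qquad\text{for}\quad\omega^2<\frac1{C(1+V)}\,.
\label{gap}
\end{equation}
We insert (\ref{count}) and (\ref{gap}) into
\begin{equation*}
\mathcal F=\int_0^\infty d\omega\,n_\Omega(\omega)\big(-\partial_\omega f(\beta\omega)\big)\,,\qquad
0\le-\partial_\omega f(\beta\omega)\le\frac C\omega\,e^{-\beta\omega/2}\,.
\end{equation*}
Applying (\ref{main}) to each $\Omega_i$ and using (\ref{overlap}) yields
\begin{equation*}
\mathcal F(\Omega)\le(1+c\varepsilon)\,\mathcal F_*\Big(\frac\beta{1+c\varepsilon}\Big)\,V+C\ln(2+V)\,.
\end{equation*}
Since $\mathcal F_*$ is continuous and $\varepsilon$ is arbitrary, this proves (\ref{gen}).

\vskip .1cm
{\bf Saturation of the bound}
\vskip .1cm
For the wall $\rho=\ell g({\bf y})$, choose finitely many disjoint coordinate cubes which cover all but a fraction $\varepsilon$ of $\Sigma$. We take them so small that on each of them the metric is Euclidean and $g$ is constant, up to factors $1+\varepsilon$. Above each cube the cavity contains the box $\ell\max g<\rho<\delta$, with the maximum taken over that cube.

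Restricting the field to these boxes raises all frequencies and therefore lowers $\mathcal F$. For small $\delta$ the frequencies of a box are at most $1+c\varepsilon$ times those of the corresponding Rindler box. Equation (\ref{box}) then gives
\begin{equation*}
\liminf_{\ell\to0}\frac{\mathcal F}{V}\ge\big(1-O(\varepsilon)\big)\,\mathcal F_*\big((1+c\varepsilon)\beta\big)\,.
\end{equation*}
Letting $\varepsilon\to0$ and combining with (\ref{gen}) proves (\ref{att}). Thus, as $V\to\infty$, the wall at constant distance maximizes $\mathcal F$ to leading order among all walls with the same optical volume. So do all walls which vary only on macroscopic scales.

\section{Conclusions}
The momentum-frequency relations of the flat wall determine more than the thermodynamics of that wall. Through Eq.\,(\ref{Fstar}) they give the largest $\ln Z$, energy, entropy and heat capacity per optical volume which any Dirichlet cavity in Rindler space can have. The same constants are the optimal asymptotic ones at stationary non-extremal horizons, and spherically symmetric spaces obey the exact bound (\ref{sph}).

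The discrepancy with the semiclassical result found in \cite{LOY} is therefore the smallest possible one. In four dimensions, (\ref{gen}) implies that a single scalar field can supply the entropy $\mathcal A/4\ell_P^2$ of a large black hole only if, to leading order,
\begin{equation*}
\Big(\frac1{\mathcal A}\int_\Sigma\frac{d\mathcal A}{\ell({\bf y})^2}\Big)^{-1/2}\le\sqrt s\ \ell_P\approx0.01\,\ell_P\,.
\end{equation*}
A hierarchy of the kind discussed in \cite{GKP} cannot be removed by deforming the wall.

Our arguments use the positivity of the path weights and the Dirichlet condition. Some restriction on the boundary condition is necessary, since a massless field in a closed cavity with Neumann walls has a zero mode and an infinite $\ln Z$. We have not treated fields with spin. It also remains open whether the flat wall bounds the counting function $n_\Omega(\omega)$ itself, which would be a sharp hyperbolic analogue of P\'olya's conjecture.

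\appendix*
\section{Bounds on the momentum-frequency relations}
We derive the second line of Table \ref{tab}, using standard properties of Bessel functions \cite{DLMF}. Write
\begin{equation*}
I_{i\omega}(x)=\frac{(x/2)^{i\omega}}{\Gamma(1+i\omega)}\,G(x)=|I_{i\omega}(x)|\,e^{i\vartheta(x)}\,,\qquad G(0)=1\,.
\end{equation*}
The series for the product $I_{i\omega}I_{-i\omega}$ gives, with $z=x^2/(1+\omega^2)$,
\begin{equation}
|G|^2=\sum_{k\ge0}\binom{2k}k\frac{(x/2)^{2k}}{\prod_{j=1}^k(j^2+\omega^2)}\,,\qquad
1+\frac z2\le|G|^2\le\frac1{\sqrt{1-z}}\,,
\label{G}
\end{equation}
where the upper bound requires $z<1$. The Wronskian of $I_{\pm i\omega}$ yields $x\vartheta'=\omega/|G|^2$, and therefore
\begin{equation*}
\vartheta(x)=\omega\ln\frac x2-\arg\Gamma(1+i\omega)-\omega\int_0^x\big(1-|G|^{-2}\big)\frac{dx'}{x'}\,.
\end{equation*}
As $I_{i\omega}(x)\sim e^x/\sqrt{2\pi x}$, the limit $\vartheta(\infty)$ is a multiple of $2\pi$. By the lower bound in (\ref{G}) it is continuous in $\omega$ and tends to 0 as $\omega\to0$. Hence $\vartheta$ increases from $-\infty$ to 0. Since $K_{i\omega}$ is proportional to ${\rm Im}\,I_{i\omega}$, its zeros are given by $\vartheta(\mathcal K_n)=-n\pi$.

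An eigenvalue exceeds the minimum of the potential in (\ref{H}), so $\mathcal K_n<\omega$ and $z_n=\mathcal K_n^2/(1+\omega^2)<1$. In terms of the pole dominance approximation of \cite{LOY},
\begin{equation*}
\tilde{\mathcal K}_n=2\exp\big[(\arg\Gamma(1+i\omega)-n\pi)/\omega\big]\,,
\end{equation*}
we obtain from (\ref{G})
\begin{equation}
0<\ln\frac{\mathcal K_n}{\tilde{\mathcal K}_n}\le\int_0^{\sqrt{z_n}}\big(1-\sqrt{1-u^2}\,\big)\frac{du}u\le(1-\ln2)\,z_n\,.
\label{two}
\end{equation}
The last step holds because the integral is a power series in $z_n$ with positive coefficients and no constant term, which equals $1-\ln2$ at $z_n=1$. In particular $\tilde{\mathcal K}_n<\mathcal K_n<(e/2)\tilde{\mathcal K}_n$ for all $n$ and $\omega$, in agreement with the deviations observed numerically in \cite{LOY}.

Next, with Euler's constant $\gamma_E$,
\begin{equation*}
\frac{d}{d\omega}\arg\Gamma(1+i\omega)=-\gamma_E+\sum_{k\ge1}\frac{\omega^2}{k(k^2+\omega^2)}\le-\gamma_E+\frac{\omega^2}{1+\omega^2}+\frac12\ln(1+\omega^2)\,,
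\end{equation*}
where the terms with $k\ge2$ have been bounded by an integral. Integration gives
\begin{equation*}
\tilde{\mathcal K}_n^2\le c_0(1+\omega^2)\,e^{-2\pi n/\omega}\,,\qquad c_0=4e^{-2\gamma_E}<1.261\,.
\end{equation*}
By (\ref{two}) and the convexity of the exponential, $\mathcal K_n^2\le\tilde{\mathcal K}_n^2\,[1+(e^2/4-1)z_n]$, while $z_n\le(e^2/4)\,c_0\,e^{-2\pi n/\omega}$. Since $(e^2/4-1)(e^2/4)\,c_0<2$, we arrive at
\begin{equation}
\sum_{n\ge1}\mathcal K_n^2\le c_0(1+\omega^2)\Big(e^{-2\pi/\omega}+3\sum_{n\ge2}e^{-2\pi n/\omega}\Big)\,.
\label{W}
\end{equation}

For $p=2$ and $\beta=2\pi$, Eq.\,(\ref{Fstar}) reads
\begin{equation*}
\zeta=2\sum_{k\ge1}\int_0^\infty d\omega\,e^{-2\pi k\omega}\sum_n\mathcal K_n^2\,,\qquad
s=4\pi\sum_{k\ge1}k\int_0^\infty d\omega\,\omega\,e^{-2\pi k\omega}\sum_n\mathcal K_n^2\,.
\end{equation*}
We insert (\ref{W}) and use
\begin{equation*}
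\int_0^\infty d\omega\,\omega^{\nu-1}e^{-2\pi(n/\omega+k\omega)}=2\,(n/k)^{\nu/2}K_\nu\big(4\pi\sqrt{nk}\big)\,.
\end{equation*}
The terms with $n=k=1$ are $4c_0(K_1+K_3)$ for $\zeta$ and $8\pi c_0(K_2+K_4)$ for $s$, with argument $4\pi$. As $e^xK_\nu(x)$ is decreasing, the sum of all other terms relative to these is at most
\begin{equation*}
3\sum_{nk\ge2}n^2e^{-4\pi(\sqrt{nk}-1)}<0.09\,.
\end{equation*}
Here $nk=2$ contributes less than $0.083$, $nk=3$ less than $0.004$, and the rest less than $0.001$.

Finally, let $P=e^{-4\pi}/\sqrt8<1.234\cdot10^{-6}$. The standard bounds $K_0(4\pi)<P$ and $K_1(4\pi)<(1+3/32\pi)P$, with the recurrence $K_{\nu+1}=K_{\nu-1}+2\nu K_\nu/x$, give $K_1+K_3<2.44P$ and $K_2+K_4<3P$. Therefore
\begin{equation*}
\zeta<1.09\cdot4c_0\cdot2.44\,P<1.7\cdot10^{-5}\,,\qquad
s<1.09\cdot8\pi c_0\cdot3\,P<1.3\cdot10^{-4}\,.
\end{equation*}

\end{document}
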